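# Sharp Bounds on the Efficiency at Maximum Power for Thermal Engines with Arbitrary Contact Times and Nonlinear Laws of Cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of the efficiency at maximum power for engines whose working medium changes temperature while it exchanges heat. The contact times and reservoir temperatures are arbitrary. For heat capacities proportional to $T^\alpha$ with $\alpha\ge0$, and heat currents proportional to $T_s^n-T^n$ with any real $n$, the efficiency lies between the smallest and largest of four limiting values. Two of these belong to long contact and two to short contact. The bounds are sharp, and they extend to heat capacities and currents with bounded local exponents, including every combination of conduction and radiation. For Newton's law we solve the model of Yan and Guo exactly and find that their long contact bounds hold at all contact times. For power laws, the low-dissipation bounds hold at all times and temperatures if and only if $\alpha\le1$ and $-1\le n\le2$.

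## I. Introduction

An engine with finite thermal contacts approaches the Carnot efficiency $\eta_C=1-T_c/T_h$ only as its power goes to zero. The efficiency at maximum power, $\eta_m$, is therefore a more useful benchmark. We first recall what is known about it.

Novikov [1] and Curzon and Ahlborn [2] kept the working medium at a constant temperature during each contact and took the heat current to be linear in the temperature difference. They obtained

$$\eta_{CA}=1-\sqrt{T_c/T_h}.\tag{1}$$

Other heat transfer laws give other values [3]. Esposito et al. [4] assumed instead that the entropy production of each isotherm is inversely proportional to its duration, and found

$$\frac{\eta_C}{2}\le\eta_m\le\frac{\eta_C}{2-\eta_C}.\tag{2}$$

These results, like their recent extensions [5], concern Carnot-like cycles.

In Otto, Joule–Brayton, Diesel and Atkinson cycles [6] the medium warms or cools during each contact. Yan and Guo [7] described such engines by Newton's law of cooling with two constant heat capacities. For infinitely long contact they derived

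$$1+\frac{\eta_C}{\ln(1-\eta_C)}\le\eta_m\le1+\frac{(1-\eta_C)\ln(1-\eta_C)}{\eta_C}.\tag{3}$$

For short contact they reported the wider interval (2). They left open both intermediate contact times and other heat transfer laws.

The two limits have since been studied more generally. Gonzalez-Ayala et al. [8] compared the extreme efficiencies of maximum-work cycles having power-law heat capacities with those of isothermal cycles having power-law heat currents. Johal and Rai [9] treated finite sources and sinks quasistatically, and Johal [10] expressed the resulting efficiencies through generalized means. At finite contact times with linear relaxation, an Otto cycle with constant heat capacity has $\eta_m=\eta_{CA}$ [11]. Other media [12], other objectives [13] and polytropic Brownian cycles [14] have also been examined. To our knowledge, no sharp bounds covering all contact times have been given for unequal heat capacities or nonlinear heat transfer.

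In this paper we derive such bounds, Eq. (31) below. The limiting efficiencies that enter them are known [3,7,8,10]. What is new is that no intermediate regime can leave the interval they span. This is not automatic, and we show that it can fail for a convective law, which lies outside our hypotheses.

Section II gives the model and the condition for maximum power. Section III proves the bounds and their sharpness. Section IV applies them to particular laws of cooling.

## II. Heat transfer and entropy change for a general law of cooling

The cycle has a heating stage, a cooling stage and two reversible adiabats. During contact with reservoir $i\in\{h,c\}$, the temperature of the medium obeys

$$\frac{dQ}{dt}=C_i(T)\frac{dT}{dt}=J_i(T).\tag{4}$$

Here $C_i$ and $J_i$ are smooth for $T>0$, with $C_i>0$, $J_i'<0$ and $J_i(T_i)=0$. The heat capacity along each stage is a prescribed function of temperature, as on the isochores and isobars of an ideal gas. Media whose heat capacity changes with the compression ratio, such as the photon gas of Ref. [12], pose a different problem.

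The basic examples are the power laws

$$C_i=c_iT^{\alpha_i},\qquad J_i=k_i\,\frac{T_i^{n_i}-T^{n_i}}{n_i},\qquad c_i,k_i>0.\tag{5}$$

Formulas with a vanishing exponent are understood as limits. Newton's law is $n=1$, radiation is $n=4$, and the law of linear irreversible thermodynamics is $n=-1$. Reference [7] has $\alpha_i=0$ and $n_i=1$.

In general we assume only that, for $T_c\le T\le T_h$,

$$-\frac12\le\frac{TC_i'}{C_i}\le\alpha_i,\qquad n_i^-\le1+\frac{TJ_i''}{J_i'}\le n_i^+,\tag{6}$$

with constants $\alpha_i\ge0$ and $n_i^\pm$. For example, conduction and radiation in parallel satisfy Eq. (6) with $n^-=1$ and $n^+=4$.

Let stage $i$ start at temperature $a_i$ and end at $b_i$, so that $a_h<b_h<T_h$ and $a_c>b_c>T_c$. Its heat, entropy change and duration are

$$Q_i=\int_{a_i}^{b_i}C_i\,dT,\qquad \Delta S_i=\int_{a_i}^{b_i}\frac{C_i}{T}\,dT,\qquad \tau_i=\int_{a_i}^{b_i}\frac{C_i}{J_i}\,dT.\tag{7}$$

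The cycle closes when $\Delta S_h+\Delta S_c=0$. If the adiabats take a fixed time $\tau_0\ge0$, then

$$P=\frac{Q_h+Q_c}{\tau_h+\tau_c+\tau_0},\qquad \eta=1-\frac{M_c}{M_h},\qquad M_i=\frac{Q_i}{\Delta S_i}.\tag{8}$$

We call $M_i$ the mean temperature of the stage.

We maximize $P$ over the starting temperatures of closed cycles at given $\tau_h,\tau_c>0$. A cycle that is also optimal in its contact times is optimal at those times, so the bounds will cover it too.

At fixed $\tau_i$ we have $C_i(b_i)\,db_i/J_i(b_i)=C_i(a_i)\,da_i/J_i(a_i)$. Put $\rho_i=J_i(b_i)/J_i(a_i)\in(0,1)$. For any constant $\lambda$,

$$\frac{d(Q_i-\lambda\Delta S_i)}{da_i}=C_i(a_i)\left[(1-\rho_i)\Big(\frac{\lambda}{a_i}-1\Big)+\rho_i\lambda\Big(\frac1{a_i}-\frac1{b_i}\Big)\right].\tag{9}$$

This is positive for heating when $a_h\le\lambda$, and negative for cooling when $a_c\ge\lambda>0$.

To see that a maximum exists, take any closed cycle and replace $a_h$ by $\max(a_h,T_c)$ and $a_c$ by $\min(a_c,T_h)$. Restore the entropy balance either by raising $a_h$ toward $T_h$ or by lowering $a_c$ toward $T_c$. The work of a closed cycle equals $\sum_i(Q_i-\lambda\Delta S_i)$. Equation (9), with $\lambda=T_h$ in the first case and $\lambda=T_c$ in the second, shows that the work has not decreased. The supremum is therefore attained in the compact square $T_c\le a_i\le T_h$. It is positive, because $M_h>M_c$ when each $a_i$ is close to $T_i$. In particular, the optimum is not the trivial cycle $a_i=T_i$.

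Since $dQ_h/da_h$ and $d\Delta S_h/da_h$ are both negative, every maximum has a Lagrange multiplier $\lambda=\theta>0$ for which Eq. (9) vanishes at both contacts. This condition reads

$$g_i(a_i)=g_i(b_i),\qquad g_i(T)=J_i(T)\Big(1-\frac{\theta}{T}\Big).\tag{10}$$

The function $g_i$ is familiar from the optimal control of endoreversible engines [15], where an optimal isotherm sits at its maximum. Here it takes equal values at the two ends of a stage, whatever the heat capacity.

Equation (10) is equivalent to $1/a_i=(1-\rho_i)/\theta+\rho_i/b_i$. Hence

$$T_c<b_c<a_c<\theta<a_h<b_h<T_h.\tag{11}$$

It is convenient to write the efficiency as

$$\eta_m=1-\sqrt{\frac{T_c}{T_h}}\;e^{\delta_c-\delta_h},\qquad \delta_i=\ln\frac{M_i}{\sqrt{\theta T_i}}.\tag{12}$$

## III. Efficiency and its bounds at arbitrary contact times

### A. Reduction to power laws

We first bound $\delta$ for a single stage. We drop the index $i$, call the reservoir temperature $T_s$, and set

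$$x=\ln\frac{T_s}{\theta},\qquad p=\ln\frac{\sqrt{ab}}{\theta},\qquad w=\frac12\Big|\ln\frac ba\Big|.$$

Heating has $x>0$ and cooling has $x<0$. In both cases $0<w<|x|/2$.

We use Chebyshev's integral inequality in the following form: multiplying a positive weight by a positive nondecreasing function cannot lower the weighted average of a nondecreasing function.

The mean temperature $M$ is the average of $T$ between $a$ and $b$ with weight $C/T$. By Eq. (6), it lies between its values for $C\propto T^{-1/2}$ and $C\propto T^\alpha$:

$$\sqrt{ab}\le M\le E_\alpha(a,b)\equiv\frac{\alpha}{\alpha+1}\,\frac{b^{\alpha+1}-a^{\alpha+1}}{b^\alpha-a^\alpha}.\tag{13}$$

Here $E_\alpha$ is the generalized mean used in Ref. [10], and $E_0$ is the logarithmic mean. In terms of $w$,

$$E_\alpha=\sqrt{ab}\;e^{\Lambda_\alpha(w)},\qquad \Lambda_\alpha(w)=\ln\frac{\alpha\sinh(\alpha+1)w}{(\alpha+1)\sinh\alpha w}.\tag{14}$$

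Similarly, $\rho=\int_b^{T_s}J'dT\big/\int_a^{T_s}J'dT$ is the average of a monotone step function with weight $|J'|$. It lies between its values for the power laws with exponents $n^-$ and $n^+$. By continuity, some $n\in[n^-,n^+]$ gives exactly the same $\rho$ at the given $a$ and $b$. Equation (10) involves $J$ only through $\rho$, so for this $n$ it becomes

$$G(p-w)=G(p+w),\qquad G(u)=\frac{e^{nx}-e^{nu}}{n}\,(1-e^{-u}).\tag{15}$$

For $n\ne0$ this is

$$e^{nx-p}\sinh w+e^{(n-1)p}\sinh(n-1)w=e^{np}\sinh nw.\tag{16}$$

We now fix $n$ and $x$ and let $w$ vary. The function $G$ is positive precisely between $0$ and $x$. There $(\ln G)''<0$, since this holds for the modulus of each factor. Thus $G$ has a single maximum, at a point $u_n(x)$, and Eq. (15) has a unique smooth solution $p(w)$ with $p\pm w$ between $0$ and $x$. It extends continuously to the endpoints, with $p(0)=u_n(x)$ and $p(|x|/2)=x/2$.

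Equations (13) and (14) give

$$p(w)-\frac x2\le\delta\le F(w)\equiv p(w)-\frac x2+\Lambda_\alpha(w).\tag{17}$$

Writing $D_n(x)=u_n(x)-x/2$, we shall prove

$$\min\{0,D_n(x)\}\le\delta\le\max\{D_n(x),\Lambda_\alpha(|x|/2)\}.\tag{18}$$

The two entries on the right are $F(0)$ and $F(|x|/2)$, which correspond to short and long contact.

The proof uses the function

$$\chi(z)=\frac{d}{dz}(z\coth z),\qquad \chi(0)=0,\qquad \chi'(z)=\frac{2(z\coth z-1)}{\sinh^2z}>0.\tag{19}$$

Because $\partial_s(s\coth sw)=\chi(sw)$, we have for $0<r<r'$

$$\frac{d}{dw}\ln\frac{\sinh r'w}{\sinh rw}=\int_r^{r'}\chi(sw)\,ds,\qquad \Lambda_\alpha'(w)=\int_\alpha^{\alpha+1}\chi(sw)\,ds.\tag{20}$$

Thus $\sinh rw/\sinh r'w$ decreases with $w$. Also, $\Lambda_\alpha$ vanishes at $w=0$, is increasing and convex in $w$, and increases strictly with $\alpha$ when $w>0$.

### B. Case I: Exponents $n\le1$

For $n=1$, Eq. (16) gives $p=x/2$. For $0<n<1$ and for $n<0$ it can be written, respectively, as

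$$e^{(n+1)p}\frac{\sinh nw}{\sinh w}+e^{np}\frac{\sinh(1-n)w}{\sinh w}=e^{nx},$$

$$e^{|n|(p-x)}\frac{\sinh w}{\sinh(1+|n|)w}+e^{p}\frac{\sinh|n|w}{\sinh(1+|n|)w}=1.\tag{21}$$

Each left side increases with $p$ and decreases with $w$, so $p(w)$ is nondecreasing. The same holds at $n=0$ by continuity. Therefore $D_n(x)\le p-x/2\le0$. Since $\Lambda_\alpha$ is increasing, Eq. (18) follows from Eq. (17).

### C. Case II: Exponents $n>1$

Here $p$ and $\Lambda_\alpha$ move in opposite directions. We show that their sum nevertheless has no interior maximum.

Write Eq. (16) as $U_1+U_2=1$, where

$$U_1=e^{nx-(n+1)p}\frac{\sinh w}{\sinh nw},\qquad U_2=e^{-p}\frac{\sinh(n-1)w}{\sinh nw}.\tag{22}$$

Both terms are positive. Along $p(w)$, Eq. (20) gives

$$(\ln U_1)'=-(n+1)p'-\int_1^n\chi(sw)\,ds,\qquad (\ln U_2)'=-p'-\int_{n-1}^n\chi(sw)\,ds.$$

Differentiating $U_1+U_2=1$ once and twice yields

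$$\sum_jU_j(\ln U_j)'=0,\qquad \sum_jU_j(\ln U_j)''=-\sum_jU_j\big[(\ln U_j)'\big]^2\le0.$$

Consequently

$$p'=-\int_0^\infty\nu(s)\,\chi(sw)\,ds,\qquad p''\ge-\int_0^\infty\nu(s)\,s\,\chi'(sw)\,ds,\tag{23}$$

where, with $\mathbf 1$ denoting an indicator function,

$$\nu(s)=\frac{U_1\mathbf 1_{[1,n]}(s)+U_2\mathbf 1_{[n-1,n]}(s)}{(n+1)U_1+U_2}.\tag{24}$$

This weight satisfies $0\le\nu<1$ and $\int\nu\,ds<1$. Equation (23) gives $p'<0$, so $p\ge x/2$. This proves the lower bound in Eq. (18).

For the upper bound, define $\Phi$ by $\Phi(\chi(z))=z\chi'(z)$ for $z\ge0$. Then $\Phi(0)=0$, and Eq. (19) gives

$$\Phi'(\chi(z))=1+\frac{z\chi''}{\chi'}=2-2z\coth z+\frac{\sinh^2z-z^2}{z\sinh z\cosh z-\sinh^2z}.\tag{25}$$

Expand $\sinh^2z=\sum_{j\ge1}\sigma_jz^{2j}$, where all $\sigma_j>0$. The last fraction in Eq. (25) equals

$$\frac{\sum_{j\ge2}\sigma_jz^{2j}}{\sum_{j\ge2}(j-1)\sigma_jz^{2j}}.$$

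Its reciprocal is the average of $j-1$ with weights $\sigma_jz^{2j}$, which increases with $z$. The term $-2z\coth z$ is strictly decreasing as well. Hence $\Phi$ is strictly concave.

Let $I=\mathbf 1_{[\alpha,\alpha+1]}$. Equations (20) and (23) give

$$F'=\int_0^\infty(I-\nu)\,\chi(sw)\,ds,\qquad wF''\ge\int_0^\infty(I-\nu)\,\Phi(\chi(sw))\,ds.\tag{26}$$

Let $A+B\xi$ be the secant of $\Phi(\xi)$ through $\xi=\chi(\alpha w)$ and $\xi=\chi((\alpha+1)w)$, and put

$$R(s)=\Phi(\chi(sw))-A-B\chi(sw).$$

By strict concavity, $R>0$ for $\alpha<s<\alpha+1$ and $R\le0$ for all other $s\ge0$. In particular $A=-R(0)\ge0$. Since $0\le\nu<1$, the product $(I-\nu)R$ is nonnegative everywhere and positive on $(\alpha,\alpha+1)$. At any point where $F'=0$, we therefore have

$$wF''\ge\int_0^\infty(I-\nu)R\,ds+A\Big(1-\int_0^\infty\nu\,ds\Big)>0.$$

Every interior stationary point of $F$ is thus a strict minimum. The maximum of $F$ lies at $w=0$ or $w=|x|/2$, which completes the proof of Eq. (18).

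### D. Bounds for the whole cycle

It remains to eliminate $\theta$. With $u=u_n(x)$ and $v=x-u$, the condition $G'(u)=0$ reads

$$e^u-1=\int_0^{v}e^{nt}dt,\qquad\text{so that}\qquad \frac{du}{dv}=e^{nv-u}=n+(1-n)e^{-u}.\tag{27}$$

The integral increases with $n$ for either sign of $v$. Hence $D_n(x)$ increases strictly with $n$ for $x\ne0$. In Eq. (18) we may therefore use $n^-$ on the left and $n^+$ on the right.

Moreover, $du/dv$ is positive and equals 1 at $x=0$. It increases with $u$ for $n>1$ and decreases with $u$ for $n<1$. Since $du/dx=(1+dv/du)^{-1}$, we have $D_n(0)=D_n'(0)=0$. It also follows that $D_n$ is convex and nonnegative for $n\ge1$, and concave and nonpositive for $n\le1$.

Put $\ell=\ln(T_h/T_c)$. The two stages have $x_h=x$ and $x_c=x-\ell$, with $0<x<\ell$. Thus

$$\delta_h-\delta_c\le\max\{D_{n_h^+}(x),\Lambda_{\alpha_h}(x/2)\}+\max\{0,-D_{n_c^-}(x-\ell)\}.\tag{28}$$

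Each maximum is a convex function of $x$, because any entry that is not convex is nonpositive and can be dropped. The right side is therefore largest at $x=0$, where its first term vanishes, or at $x=\ell$, where its second term vanishes. The same argument applies to $\delta_c-\delta_h$. We obtain

$$\delta_h-\delta_c\le\max\{\Lambda_{\alpha_h}(\ell/2),\;D_{n_h^+}(\ell),\;-D_{n_c^-}(-\ell)\},$$

$$\delta_h-\delta_c\ge\min\{-\Lambda_{\alpha_c}(\ell/2),\;-D_{n_c^+}(-\ell),\;D_{n_h^-}(\ell)\}.$$

Through Eq. (12), the entries $\pm\Lambda_\alpha(\ell/2)$ correspond to the long contact efficiencies

$$\eta_h^\infty(\alpha)=1-\frac{T_c}{E_\alpha(T_c,T_h)},\qquad \eta_c^\infty(\alpha)=1-\frac{E_\alpha(T_c,T_h)}{T_h}.\tag{29}$$

The entries $D_n(\ell)$ and $-D_n(-\ell)$ correspond to the short contact efficiencies $\eta_h^0(n)$ and $\eta_c^0(n)$. By Eq. (27), these are the unique roots, with positive bases, of

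$$\frac{T_c}{T_h}=(1-\eta_h^0)\Big(1+\frac{n\eta_h^0}{1-\eta_h^0}\Big)^{-1/n},\qquad \frac{T_c}{T_h}=(1-\eta_c^0)(1-n\eta_c^0)^{1/n}.\tag{30}$$

In each case the subscript names the contact that carries all the irreversibility. This proves our main result.

**For every engine satisfying Eq. (6), at all contact times and all $T_h>T_c>0$,**

$$\boxed{\;\min\{\eta_c^\infty(\alpha_c),\,\eta_c^0(n_c^+),\,\eta_h^0(n_h^-)\}\;\le\;\eta_m\;\le\;\max\{\eta_h^\infty(\alpha_h),\,\eta_h^0(n_h^+),\,\eta_c^0(n_c^-)\}.\;}\tag{31}$$

For the power laws (5), the bounds are simply the smallest and largest of the four numbers $\eta_h^\infty(\alpha_h)$, $\eta_c^\infty(\alpha_c)$, $\eta_h^0(n_h)$ and $\eta_c^0(n_c)$.

### E. Sharpness of the bounds

Take the power laws (5) with any $n_i\in[n_i^-,n_i^+]$. Choose $\theta\in(T_c,T_h)$ and $w_i\in(0,|x_i|/2)$ freely, and determine $a_i$ and $b_i$ from Eq. (15). Choose $c_h/c_c$ so that the cycle closes. Choose $k_h/k_c$ so that $g_h(a_h)=g_c(a_c)\equiv P_*$. The contact times then follow from Eq. (7).

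Every closed cycle of this engine, whatever its contact times, satisfies

$$Q_h+Q_c-P_*(\tau_h+\tau_c)=\sum_i\int\big[g_i(T)-P_*\big]\frac{C_i(T)}{|J_i(T)|}\,dT,\tag{32}$$

where each integral runs over the temperature interval swept in that stage. The integrand is positive between the chosen $a_i$ and $b_i$ and negative outside. The chosen cycle is therefore the unique maximizer of Eq. (32), and hence the global maximum of the power at its contact times.

If $\tau_0$ is such that the maximum of Eq. (32) equals $P_*\tau_0$, this cycle also maximizes the power over all contact times. A common rescaling of $c_h$ and $c_c$ achieves this for any given $\tau_0>0$.

Now let $\theta\to T_c$, so that $M_c\to T_c$. Taking $w_h\to0$ or $w_h\to x_h/2$ gives $\eta_m\to\eta_h^0$ or $\eta_m\to\eta_h^\infty$. Letting $\theta\to T_h$ gives $\eta_c^0$ and $\eta_c^\infty$ in the same way. The efficiency depends continuously on $(\theta,w_h,w_c,n_h,n_c)$, and these parameters range over a connected set. **Every value strictly between the bounds (31) is therefore attained.** This remains true when the contact times are optimized with $\tau_0>0$.

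## IV. Efficiency and its bounds for particular laws of cooling

### A. Newton's law with constant heat capacities

For $n=1$, both roots in Eq. (30) equal $\eta_{CA}$. With $\alpha=0$, Eq. (31) reduces to Eq. (3). The long contact bounds of Yan and Guo thus hold at all contact times.

In this case $\eta_m$ itself can be found. Put $\gamma=c_h/c_c$, $t_i=k_i\tau_i/(2c_i)$ and $w=w_h$. The entropy balance gives $w_c=\gamma w$, and $p=x/2$ gives $a_ib_i=\theta T_i$. Equations (12) and (14) then yield

$$\eta_m=1-\sqrt{\frac{T_c}{T_h}}\;\frac{\sinh\gamma w}{\gamma\sinh w}.\tag{33}$$

The relaxation law $T_i-b_i=e^{-2t_i}(T_i-a_i)$ fixes $\sqrt{T_i/\theta}$ in terms of $w_i$ and $t_i$. Dividing the cold relation by the hot one gives

$$\sqrt{\frac{T_c}{T_h}}=\frac{\cosh\gamma w-\coth t_c\,\sinh\gamma w}{\cosh w+\coth t_h\,\sinh w}.\tag{34}$$

The right side falls from 1 to 0 as $w$ goes from 0 to $t_c/\gamma$, and on this interval it increases with $t_h$ and $t_c$. The root $w$ is therefore unique and grows with each contact time. It tends to 0 when either time tends to 0, and to $\ell/[2(1+\gamma)]$ when both tend to infinity.

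Thus $\eta_m$ moves monotonically from $\eta_{CA}$ to the long contact value of Refs. [6,7]. It rises for $\gamma<1$, as in the Atkinson cycle, and falls for $\gamma>1$, as in the Diesel cycle. For $\gamma=1$ it stays at $\eta_{CA}$, in agreement with Ref. [11].

The short contact limit confirms the first-order calculation of Ref. [7], but differs from the second-order calculation that led there to the interval (2). That calculation sets the first- and second-order terms of the entropy balance to zero separately. Closure of the cycle constrains only their sum, so it is an optimization under one additional condition.

### B. Power laws

Let both contacts have the same exponents $\alpha\ge0$ and $n$. Equations (14) and (27) give $\Lambda_\alpha(\ell/2)=(2\alpha+1)\ell^2/24+O(\ell^4)$ and $D_n(\pm\ell)=(n-1)\ell^2/16+O(\ell^3)$. The two bounds therefore expand as

$$\frac{\eta_C}{2}+\left[\frac18\pm\max\Big\{\frac{2\alpha+1}{24},\frac{|n-1|}{16}\Big\}\right]\eta_C^2+O(\eta_C^3).\tag{35}$$

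This contains the interval $[1/12,1/6]$ of Ref. [7] and the interval $[0,1/4]$ of Ref. [4] for the second coefficient. For radiation with constant heat capacities, the interval is $[-1/16,5/16]$.

Because Eq. (31) is sharp, it also decides when the earlier bounds are valid for all engine parameters and all temperatures.

*The bounds (3) are valid if and only if $\alpha=0$ and $n=1$.* Any $\alpha>0$ widens the interval (29). For $n>1$, Eq. (30) gives $\eta_c^0<1/n$, whereas the lower bound in Eq. (3) tends to 1 as $\eta_C\to1$. For $n<1$, the quantity $(1-\eta_c^0)T_h/T_c=(1-n\eta_c^0)^{-1/n}$ stays bounded as $\eta_C\to1$. The corresponding quantity for the upper bound in Eq. (3) is $\ell/\eta_C$, which diverges. Hence $\eta_c^0$ eventually exceeds that bound.

*The bounds (2) are valid if and only if $\alpha\le1$ and $-1\le n\le2$.* Equation (29) at $\alpha=1$ and Eq. (30) at $n=-1$ each give exactly the two endpoints of Eq. (2). Strict monotonicity in the exponents then excludes $\alpha>1$ and $n<-1$. For $n>2$ we have $\eta_c^0<1/n<\eta_C/2$ once $\eta_C>2/n$. Since $\eta_h^0$ increases and $\eta_c^0$ decreases with $n$, it remains to check $n=2$, where

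$$1-\eta_C=(1-\eta_c^0)\sqrt{1-2\eta_c^0}\ge1-2\eta_c^0,$$

$$1-\eta_C=\frac{1-\eta_h^0}{1+\eta_h^0}\sqrt{1-(\eta_h^0)^2}\le\frac{1-\eta_h^0}{1+\eta_h^0}.$$

These are the required inequalities $\eta_c^0\ge\eta_C/2$ and $\eta_h^0\le\eta_C/(2-\eta_C)$.

### C. A convective law

Some restriction on the heat current is needed for the limiting values to bound $\eta_m$. Take constant heat capacities and the convective law [16]

$$J_i=k_i\,\mathrm{sgn}(T_i-T)\,|T_i-T|^q,\qquad q>1.$$

Its local exponent diverges at $T=T_i$, so Eq. (6) fails. However, $\ln g_i$ is still strictly concave in $\ln T$ between $\theta$ and $T_i$. The construction of Sec. III E therefore still produces cycles of maximum power.

Set $\theta=T_h$ and $g_c(a_c)=g_c(b_c)=\varepsilon k_c$. As $\varepsilon\to0$, the gap $T_h-a_c$ is of order $\varepsilon$, while $b_c-T_c$ is of the larger order $\varepsilon^{1/q}$. Both partial derivatives of $E_0$ are positive, so

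$$M_c=E_0(b_c,a_c)>E_0(T_c,T_h)$$

for small $\varepsilon$. This persists for $\theta$ slightly below $T_h$. Since $M_h<T_h$, the resulting engine has $\eta_m<\eta_c^\infty(0)$ at finite contact times.

The two long contact efficiencies do not depend on $q$. The two short contact efficiencies, fixed by the maxima of $g_i$, tend to $\eta_{CA}>\eta_c^\infty(0)$ as $q\to1$. For $q$ slightly above 1, the efficiency of this engine is thus below all four limiting values.

## V. Conclusions

We have found the exact range of the efficiency at maximum power for engines with non-isothermal heat exchange, at arbitrary contact times and temperature ratios. For heat capacities and currents satisfying Eq. (6), the range is fixed by the short and long contact limits in which one contact carries all the irreversibility. Within this class, the result answers both questions left open in Ref. [7].

For Newton's law with constant heat capacities, Eqs. (33) and (34) give the efficiency at every contact time. Longer contact raises it exactly when the heat capacity is smaller during heating than during cooling. For convective laws, intermediate contact times can produce efficiencies outside the range of the four limits, and the sharp bounds there remain to be found.
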